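\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}{Definition}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Sharp tails and the exact sub-Gaussian range\\ for the number of triangles in $G(n,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $X$ for the number of triangles in $G(n,p)$, and $\mu$ and $\sigma^2$ for
its mean and variance. We find the asymptotic value of $\ln\Pr[X\ge\mu+t]$ and
of $\ln\Pr[|X-\mu|\ge t]$ for every $p=o(1)$ and every attainable deviation
$t=\omega(1+\sigma)$. From this we determine, up to a constant factor and for
all $n^{-1}\le p\le 1-n^{-2}$, how large $\lambda$ can be in the bound
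$\Pr[|X-\mu|\ge\lambda\sigma]\le e^{-c\lambda^2}$. For $p\le n^{-1/2}$ the
answer is $\min\{(np)^{3/2},(np\ln n)^{3/4}\}$.
\end{abstract}

\section{Introduction}

Let $G(n,p)$ be the binomial random graph, let $X$ be its number of triangles,
and put
\[
\mu=\E X=\binom n3p^3,\qquad
\sigma^2=\operatorname{Var}(X)=\mu\big(1-p^3+3(n-3)p^2(1-p)\big),\qquad
\ell=\ln(1/p).
\]
This paper is motivated by a question that goes back to Vu~\cite{Vu01,Vu02}.

\begin{question}\label{q}
Given $n$ and $p$, how large can $\lambda$ be in the inequality
\begin{equation}\label{eq:q}
\Pr[|X-\mu|\ge\lambda\sigma]\le e^{-c\lambda^2},
\end{equation}
if $c>0$ is to be an absolute constant?
\end{question}

Vu obtained~\eqref{eq:q} for a range of $\lambda$ when $p=\omega(n^{-1/2}\ln n)$.
Wolfovitz~\cite{W}, improving on a bound of Kannan~\cite{K}, obtained it for
$n^{-1}(\ln n)^{10}\le p\le n^{-1/2}(\ln n)^{-10}$ under the conditions
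$\lambda=\omega(\ln n)$ and
$\lambda\le\min\{(np)^{1/2},n^{-3/4}p^{-3/2},n^{1/6}\}$. He asked about the cases
$p=n^{-1/2}$ and $\lambda=\sqrt{\ln n}$. Further sub-Gaussian bounds for small
$p$, valid for wider classes of subgraphs, are in Warnke~\cite{Wa} and the
papers cited there.

Behind Question~\ref{q} lies the problem of estimating $\ln\Pr[X\ge\mu+t]$. For
$t=\delta\mu$ with $\delta$ fixed, the order of this quantity was found by
Chatterjee~\cite{C} and by DeMarco and Kahn~\cite{DK}. Its asymptotic value, for
essentially all $n^{-1}\ll p\ll1$, was found by Harel, Mousset and
Samotij~\cite{HMS} at the end of a long line of work. The case $p=\Theta(1/n)$
is treated in~\cite{CHH,GHN}, and smaller deviations in denser graphs
in~\cite{DE,GGS}. The closest work to ours is by Alvarado, de Oliveira and
Griffiths~\cite{AOG}. For $n^{-1/2}(\ln n)^{1/2}\ll p\ll1$ they found the order
of $\ln\Pr[X\ge\mu+t]$ for essentially all $t$, and its asymptotic value where
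the tail is Gaussian. They identified cliques, stars and hubs as the competing
causes of a deviation. They left open the leading constant where these causes
dominate, as well as smaller $p$. For arithmetic progressions in random sets,
the asymptotics away from the boundaries between regimes are known~\cite{HMS2}.

We find the asymptotic value for triangles for all $p=o(1)$, boundaries
included. Let $\varphi(x)=(1+x)\ln(1+x)-x$ and
$g(y)=\lfloor y\rfloor+\sqrt{y-\lfloor y\rfloor}$. For $s\ge0$ put
$D(s)=n\,g\big(2s/(n^2p)\big)$ and
\[
I_1(s)=\frac{\mu^2}{\sigma^2}\,\varphi\Big(\frac s\mu\Big),\qquad
I_2(s)=\frac{(6s)^{2/3}}2\,\ell,\qquad
I_3(s)=D(s)\ln\Big(1+\frac{\min\{D(s),n\}}{np}\Big).
\]
These are the costs of gaining $s$ triangles in three ways: by a Gaussian or
Poisson fluctuation spread over the graph, by a clique, and by one or more
vertices of large degree. Let
\[
I(t)=\min\{I_1(t_1)+I_2(t_2)+I_3(t_3):\ t_1+t_2+t_3=t,\ t_1,t_2,t_3\ge0\}.
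\]

\begin{theorem}\label{thm:main}
Let $0<p=o(1)$, $t=\omega(1+\sigma)$ and $\mu+t\le\binom n3$. Then both
$\Pr[X\ge\mu+t]$ and $\Pr[|X-\mu|\ge t]$ are of the form
$\exp\big(-(1+o(1))I(t)\big)$.
\end{theorem}

This leads to an answer to Question~\ref{q}. Define
\[
\lambda_*=\begin{cases}
\min\{(np)^{3/2},\ (np\ln n)^{3/4}\}&\text{if } n^{-1}\le p\le n^{-1/2},\\
\min\{np^{5/4}\ell^{3/4},\ n^{2/3}p^{1/2}\ell^{2/3}+np^{3/2}\ell\}&\text{if } n^{-1/2}<p\le1/2,\\
n\sqrt{1-p}&\text{if } 1/2<p\le1-n^{-2}.
\end{cases}
\]

\begin{corollary}\label{cor}
Let $n\ge4$ and $n^{-1}\le p\le1-n^{-2}$.
\begin{itemize}
\item[(a)] For every $C>0$ there is $c=c(C)>0$ such that~\eqref{eq:q} holds for
$2\le\lambda\le C\lambda_*$.
\item[(b)] For every $c>0$ there is $C=C(c)$ such that~\eqref{eq:q} fails for
every $\lambda\ge C\lambda_*$ for which its left side is not zero.
\item[(c)] If $p=o(1)$, $\lambda=\omega(1)$ and $\lambda=o(\lambda_*)$, then the
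left side of~\eqref{eq:q} is $e^{-(1/2+o(1))\lambda^2}$.
\end{itemize}
\end{corollary}

Thus the upper bound on $\lambda$ in~\cite{W} can be replaced by the optimal
$(np\ln n)^{3/4}$, the condition $\lambda=\omega(\ln n)$ can be replaced by
$\lambda\ge2$, and both questions asked there have positive answers. For
$p\gg n^{-1/2}(\ln n)^{1/2}$ the corollary, unlike the theorem, is essentially
contained in~\cite{AOG} or, for dense graphs, is routine.

To prove Theorem~\ref{thm:main} we write $X=F+W$. In the main case $F$ is a
Lipschitz approximation of $X$ and $W$ is increasing. Tilting the measure by
$e^{\theta F}$ gives a random graph squeezed between $G(n,p)$ and
$G(n,(1+o(1))p)$. This yields the Gaussian tail of $F$ with the right constant,
and it also shows that the costs of deviations of $F$ and $W$ add up.

Several ingredients come from earlier work. The formula for $F$ is the usual one
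for Lipschitz extensions, and is close in spirit to the deletion method of
Janson and Ruci\'nski~\cite{JR}. The tail of $W$ is estimated with the high
moments, seeds and cores of~\cite{HMS}, which build on~\cite{JOR}. For very small
$t$ we instead separate the isolated triangles from the others and count the
latter by their excess of edges over vertices, as in~\cite{GHN}.

\subsection{Standard inequalities}

Janson's inequality~\cite[Theorem~2.14]{JLR} states that
$\Pr[X\le\mu-t]\le e^{-t^2/(2\bar\Delta)}$, where
$\bar\Delta=\mu(1+3(n-3)p^2)\le\sigma^2/(1-p)$. Hence
\begin{equation}\label{eq:janson}
\Pr[X\le\mu-t]\le\exp\big(-(1-p)t^2/(2\sigma^2)\big).
\end{equation}
Freedman's inequality~\cite{F} states that a martingale with increments bounded
by $L$, and with conditional variances summing to at most $V$, moves by $t$ or
more with probability at most $2e^{-t^2/(2V+2Lt)}$. For the edge-exposure
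martingale of $X$ it gives
\begin{equation}\label{eq:freedman}
\Pr[|X-\mu|\ge t]\le2\exp\Big(-\frac{t^2}{n^4(1-p)+2nt}\Big).
\end{equation}
Harris's inequality states that increasing events in $G(n,p)$ are positively
correlated, as are decreasing events. A binomial variable of mean $m$ is at least
$z$ with probability at most $(em/z)^z$. Finally, a graph with $m$ edges has at
most $(2m)^{3/2}/6$ triangles (the Kruskal--Katona bound).

We write $f\lesssim h$ for $f=O(h)$, $f\asymp h$ for $f=\Theta(h)$, $f\ll h$ for
$f=o(h)$, and $f\sim h$ for $f=(1+o(1))h$. Graphs are identified with their edge
sets, and $X(U)$ is the number of triangles in a graph $U$.

\section{Proof of Theorem~\ref{thm:main}}

Let $p$ and $t$ be as in the theorem. Throughout, $n$ is large, and we pass to
subsequences whenever convenient. Put $b=I(t)$ and
$\kappa=\sigma^2/\mu\sim1+3np^2$, and note that $\sigma^2\asymp n^3p^3+n^4p^5$. Let
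\[
\Psi(s)=\min\{I_2(s_2)+I_3(s_3):\ s_2+s_3=s,\ s_2,s_3\ge0\}.
\]

We begin with some properties of the cost functions. By convexity of the square,
\begin{equation}\label{eq:D}
D(s)=\min\Big\{\sum_id_i:\ 0\le d_i\le n,\ \frac p2\sum_id_i^2\ge s\Big\},
\end{equation}
the minimum being over finite real sequences. So $D$ is increasing and
subadditive. From $\max\{y,\sqrt y\}\le g(y)\le y+\sqrt y$ we get
$D(s)\asymp\sqrt{s/p}+s/(np)$, and also $D(\epsilon s)\le2\sqrt\epsilon\,D(s)$ for
$0\le\epsilon\le1$. The function $\varphi(x)/x^2$ decreases from $1/2$ to $0$,
and $\ln(1+x)/x$ is decreasing too. It follows that each
$f\in\{I_1,I_2,I_3,\Psi,I\}$ is increasing and satisfies
\begin{equation}\label{eq:reg}
f((1+\epsilon)s)\le(1+2\sqrt\epsilon)^2f(s)\qquad(0\le\epsilon\le1).
\end{equation}
In particular $s'\sim s$ implies $f(s')\sim f(s)$, and $s'\asymp s$ implies
$f(s')\asymp f(s)$. Hence $b\asymp\min_iI_i(t)$.

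Let $\ell_*=\ln(1+\min\{D(t),n\}/(np))$. Since $t\gg n^2p^{5/2}$, we have
$D(t)/(np)\gg p^{-1/4}$. Together with $\varphi(x)\gtrsim\min\{x,x^2\}$, this gives
\begin{equation}\label{eq:orders}
\ell_*\asymp\ell,\qquad I_3(t)\asymp\Big(\sqrt{t/p}+\frac t{np}\Big)\ell,\qquad
I_1(t)\gtrsim\min\Big\{\frac{t^2}{\sigma^2},\frac t\kappa\Big\}.
\end{equation}
As $\kappa\lesssim1+\sigma$, we see that $b\to\infty$. From $b\le I_i(t)$ we get
\begin{equation}\label{eq:b}
b\le\frac{t^2}{2\sigma^2}\lesssim\frac{t^2}{n^4p^5},\qquad b\lesssim t^{2/3}\ell,\qquad
b\lesssim D(t)\ell,\qquad b\,np^2\lesssim t\,(p\ell)^{3/4}.
\end{equation}
The last bound is the product of the first two, raised to the powers $1/4$ and
$3/4$.

We may assume that either $\ln t=o(\ell)$, when we call $t$ \emph{small}, or
$\ell=O(\ln t)$, when we call $t$ \emph{large}. Since $t\gg(np)^{3/2}$, we have
$\ln n\le\ell+\ln t$. So for small $t$ we have $\ln n\le(1+o(1))\ell$ and
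$\kappa\to1$, and for large $t$ we have $\ell+\ln n=O(\ln t)$.

\begin{definition}
If $t$ is small, let $F(G)$ be the number of triangles of $G$ that share no
vertex with another triangle of $G$. If $t$ is large, let $R=t/(b\ell)$ and
\[
F(G)=\min_{H\subseteq G}\big\{X(G\setminus H)+R|H|\big\}.
\]
In both cases let $W=X-F$, so that $W\ge0$.
\end{definition}

The theorem will be deduced from the next lemma, in which $x_+=\max\{x,0\}$.

\begin{lemma}\label{lemma}
The following hold.
\begin{itemize}
\item[(i)] Let $u=\alpha t$ and $s=\beta t$, where $\alpha,\beta\ge0$ are constants
with $\alpha+\beta\le1$. Then
\[
\Pr[(F-\mu)_+\ge u,\ W\ge s]\le e^{-I(u+s)+o(b)}.
\]
\item[(ii)] If $I_1(t)=O(b)$ and $u\asymp t$, then
$\Pr[X\ge\mu+u]\ge e^{-I_1(u)-o(b)}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:janson} and~\eqref{eq:b}, $\Pr[X\le\mu-t]\le e^{-(1-p)b}$. So it is
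enough to treat the upper tail.

Fix an integer $L\ge2$. If $X\ge\mu+t$, then $j=\min\{L-1,\lfloor LW/t\rfloor\}$
satisfies $W\ge jt/L$ and $(F-\mu)_+\ge(L-1-j)t/L$. Hence
Lemma~\ref{lemma}(i) gives
\[
\Pr[X\ge\mu+t]\le L\exp\big(-I((1-1/L)t)+o(b)\big).
\]
Since $L$ is arbitrary, \eqref{eq:reg} yields the upper bound $e^{-(1-o(1))b}$.

For the lower bound, let $(t_1,t_2,t_3)$ attain the minimum defining $I(t)$, and
assume that $t_i/t\to\tau_i$. By~\eqref{eq:reg}, $\tau_i>0$ implies $I_i(t)=O(b)$.

Suppose first that $t\asymp n^3$. Then $I_1(t)\asymp n^3\ell/\kappa$ and
$I_3(t)\gtrsim n^2\ell/p$ are both much larger than $I_2(t)\asymp n^2\ell$. So
$\tau_2=1$ and $b\sim I_2(t)$. Let $k\le n$ be the least integer with
$\binom k3\ge\mu+t$. As $\mu=o(t)$, a fixed $k$-set spans a clique with
probability $e^{-(1+o(1))b}$, as required.

Now suppose that $t=o(n^3)$. Fix $0<\epsilon<1$ and put
$s_i=(1+\epsilon)\tau_it$. By~\eqref{eq:reg},
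\begin{equation}\label{eq:sum}
I_1(s_1)+I_2(s_2)+I_3(s_3)\le(1+2\sqrt\epsilon)^2b+o(b).
\end{equation}
Let $y=2s_3/(n^2p)$. If $\tau_3>0$ then $I_3(t)\lesssim I_2(t)$, which
by~\eqref{eq:orders} gives $t\lesssim(np)^3$. In that case $np\to\infty$,
$y=o(n)$ and $y=o(t)$. Choose disjoint vertex sets $Q$ and $B$, where $|Q|$ is
least with $\binom{|Q|}3\ge s_2$, and where $|B|=\lfloor y\rfloor+1$ if $\tau_3>0$
and $B=\emptyset$ otherwise. Both have size $o(n)$. Let $X_2$ count the triangles
inside $Q$, let $X_3$ count those with a vertex in $B$, and let $X_1=X-X_2-X_3$. We
claim that the increasing events
\[
\mathcal E_1=\{X_1\ge\mu+s_1-\epsilon t/2\},\qquad
\mathcal E_2=\{X_2\ge s_2\},\qquad
\mathcal E_3=\{X_3\ge s_3-\epsilon t/2\}
\]
satisfy $\Pr[\mathcal E_i]\ge e^{-I_i(s_i)-o(b)}$. Their intersection implies
$X\ge\mu+t$, and $\epsilon$ is arbitrary. So the claim, Harris's inequality
and~\eqref{eq:sum} finish the proof.

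For $\mathcal E_1$, let $\rho$ be the fraction of vertex triples that lie inside
$Q$ or meet $B$. Then $\rho=o(1)$ and $\rho\mu\lesssim p^3t+p^2t+n^2p^3=o(t)$.
Given the isomorphism type of the random graph, $X-X_1$ has mean $\rho X$, so
$X_1\ge(1-2\rho)X$ with probability at least $1/2$. Therefore
$\Pr[\mathcal E_1]\ge\frac12\Pr[X\ge\mu+s_1-\epsilon t/4]$. Now apply
Lemma~\ref{lemma}(ii) if $\tau_1>0$, and Chebyshev's inequality if $\tau_1=0$.

For $\mathcal E_2$, it suffices that $Q$ spans a clique.

For $\mathcal E_3$, we may assume $\tau_3>0$. Let $n'=n-|B|$ and
$d=\big\lfloor n'\sqrt{y-\lfloor y\rfloor}\big\rfloor$. Consider the event that one
fixed vertex of $B$ has at least $d$ neighbours outside $B$, and each of the
others has $n'$. If $y\ge1$, its probability is at least
$p^{D(s_3)}\ge e^{-I_3(s_3)}$. If $y<1$, then $d\sim D(s_3)\gg np$, and its
probability is at least
\[
\binom{n'}dp^d(1-p)^n\ge(n'p/d)^de^{-2np}=e^{-I_3(s_3)-o(b)}.
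\]
Condition on any outcome of the edges meeting $B$ for which this event holds.
The number of triangles with exactly one vertex in $B$ is then a sum of
independent variables with values in $[0,|B|]$, one for each pair outside $B$.
Its mean is at least $p\big(\lfloor y\rfloor\binom{n'}2+\binom d2\big)\sim s_3$, and
its variance is at most $|B|=o(t)$ times its mean. So $\mathcal E_3$ has
conditional probability $1-o(1)$.
\end{proof}

We now prove Lemma~\ref{lemma}. The case of large $t$ takes the first four steps
below, and the case of small $t$ takes the last two.

\medskip\noindent
{\bf The tilted measure.} Assume that $t$ is large. By~\eqref{eq:b},
\begin{equation}\label{eq:R}
R\gtrsim t^{1/3}/\ell^2\gg\ln n\qquad\text{and}\qquad R\gg np^2.
\end{equation}
For graphs $G\subseteq G'$ we have
\begin{equation}\label{eq:lip}
0\le F(G')-F(G)\le\min\{R|G'\setminus G|,\ X(G')-X(G)\}.
\end{equation}
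For the lower bound, take an optimal $H'$ for $G'$ and use $H'\cap G$ for $G$. For
the two upper bounds, take an optimal $H$ for $G$ and use $H\cup(G'\setminus G)$,
respectively $H$, for $G'$. By~\eqref{eq:lip}, $W$ is increasing. Note also that
$F(G)=X(G)$ if no edge of $G$ lies in more than $R$ triangles.

Put $\eta=\ell^{-1/2}$, $q=pe^\eta\sim p$ and
$\theta_{\max}=\eta/R=b\sqrt\ell/t=o(1)$. For $0\le\theta\le\theta_{\max}$ let
$\psi(\theta)=\ln\E e^{\theta(F-\mu)}$. Let $\nu_\theta$ be the probability measure
with density $e^{\theta(F-\mu)-\psi(\theta)}$ with respect to $G(n,p)$, and write
$\E_\theta$ for its expectation. Under $\nu_\theta$, given all other edges, an edge
is present with probability $pw/(1-p+pw)$, where $1\le w\le e^\eta$
by~\eqref{eq:lip}. This probability lies in $[p,q]$. Exposing the edges one at a
time, we can therefore couple a graph $G_\theta$ of law $\nu_\theta$ so that
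\begin{equation}\label{eq:sandwich}
G(n,p)\subseteq G_\theta\subseteq G(n,q).
\end{equation}

We claim that, uniformly for $0\le\theta\le\theta_{\max}$,
\begin{equation}\label{eq:psi}
\psi(\theta)=(1+o(1))\,\theta^2\sigma^2/2+o(1).
\end{equation}
For a triangle $T\subseteq K_n$ let $\Delta_T=F(G\cup T)-F(G)$, which lies in
$[0,3R]$. Then
\begin{equation}\label{eq:T}
\nu_\theta[T\subseteq G]=\frac{p^3\,\E e^{\theta F(G\cup T)}}{\E e^{\theta F(G)}}
=p^3\,\E_\theta e^{\theta\Delta_T}
=p^3\big(1+(1+O(\eta))\,\theta\,\E_\theta\Delta_T\big).
\end{equation}
By~\eqref{eq:R}, \eqref{eq:sandwich} and the binomial tail bound, with
$\nu_\theta$-probability $1-n^{-\omega(1)}$ every two vertices have at most $R-2$
common neighbours. In that event $F$ and $X$ agree on both $G$ and $G\cup T$.
Since $0\le F\le X\le n^3$, we get
\[
\E_\theta F=\E_\theta X+o(1),\qquad
\E_\theta\Delta_T=\E_\theta[X(G\cup T)-X(G)]+o(1).
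\]
By~\eqref{eq:sandwich}, the triangle $T$ contributes $1-o(1)$ to the last
expectation, and each of the $3(n-3)$ triangles sharing an edge with $T$
contributes between $p^2-q^3$ and $q^2$. No other triangle contributes. Thus
$\E_\theta\Delta_T\sim\kappa$. Summing~\eqref{eq:T} over $T$ gives
$\psi'(\theta)=\E_\theta F-\mu=(1+o(1))\theta\sigma^2+o(1)$, and~\eqref{eq:psi}
follows by integration.

\medskip\noindent
{\bf The tail of $W$.} Write $\Pr_q$ and $\E_q$ for probability and expectation in
$G(n,q)$. We show that, for $s=\beta t$ as in the lemma,
\begin{equation}\label{eq:W}
\Pr\nolimits_q[W\ge s]\le\exp\big(-\min\{\Psi(s),b\}+o(b)\big).
\end{equation}
We may assume that $\beta>0$. We may also assume that $R<n$, since otherwise
$W=0$. Then $t<nb\ell$, so the first bound in~\eqref{eq:b} gives
$n^2p^5\lesssim b\ell^2$. Hence, with $h=\lceil b\ell\rceil$,
\begin{equation}\label{eq:H}
\sum_{H\subseteq K_n,\ |H|\le h}q^{|H|}\le p^{-5h}(1+qp^5)^{n^2}\le e^{O(b\ell^2)}.
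\end{equation}

Let $Z_H$ be the number of triangles of $G$ with an edge in $H$. If $W\ge s$, then
$Z_H\ge s$ for some $H\subseteq G$ with $|H|\le h$. Indeed, an optimal $H$ in the
definition of $F$ has $Z_H=W+R|H|$. If $|H|>h$, then a uniformly random
$h$-subset $H'$ of $H$ has expected $Z_{H'}$ at least $hZ_H/|H|\ge hR\ge t$.

Put $\xi=t/\ell$, $k=\lceil b\ell^4\rceil$ and $M=h+2k\asymp b\ell^4$. For a graph
$U$ with degrees $d_v$ let
\[
\Gamma(U)=X(U)+q\sum_v\binom{d_v}2.
\]
Call $U$ a \emph{seed} if $|U|\le M$ and $\Gamma(U)\ge s-2\xi$, and let
$\mathcal N$ be the event that $G$ contains no seed. The last bound
in~\eqref{eq:b} gives $Mnq^2\le\xi$. Suppose that $U\supseteq H$ has at most $M$
edges and is not a seed. Sorting the triangles $T$ of $K_n$ by their number of
edges in $U$, we get
\begin{equation}\label{eq:step}
\sum_{T:\,T\cap H\ne\emptyset}q^{|T\setminus U|}\le\Gamma(U)+Mnq^2\le s-\xi.
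\end{equation}
For $|H|\le h$, expanding the power shows that
\[
\E_q\big[Z_H^k\,\mathbf 1[H\subseteq G]\,\mathbf 1[\mathcal N]\big]
\le\sum q^{|H\cup T_1\cup\dots\cup T_k|}\le q^{|H|}(s-\xi)^k.
\]
Here the sum is over sequences of triangles, each with an edge in $H$, such that
none of the graphs $H\cup T_1\cup\dots\cup T_j$ with $0\le j<k$ is a seed. These
graphs have at most $M$ edges, so the second inequality follows by
applying~\eqref{eq:step} to $T_k,T_{k-1},\dots,T_1$ in turn. By Markov's
inequality and~\eqref{eq:H},
\begin{equation}\label{eq:noseed}
\Pr\nolimits_q[W\ge s,\ \mathcal N]\le e^{O(b\ell^2)}(1-1/\ell)^k\le e^{-b}.
\end{equation}

Now suppose that $G$ contains a seed. Let $r=\xi/M$. As long as possible, delete
from the seed an edge whose deletion lowers $\Gamma$ by less than $r$. The
resulting graph $U$ has $\Gamma(U)\ge s-3\xi$, and its degrees satisfy
\[
\min\{d_v,d_w\}+2q\max\{d_v,d_w\}\ge r\qquad\text{for every edge } vw\in U.
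\]
Let $A=\{v:d_v\ge r/2\}$ and $B=\{v:d_v\ge r/(4q)\}\subseteq A$. Every edge of $U$
either lies inside $A$ or joins $B$ to the complement of $A$. Let $m_1$ and $m_2$
be the numbers of edges of these two kinds. We have $|A|\le a$ and $|B|\le2qa$,
where $a=4M/r\asymp b^2\ell^9/t$. Moreover,
\begin{equation}\label{eq:a}
a\ln n=o(b),\qquad a^2\lesssim b\ell^{21},\qquad aM\lesssim t\ell^{16},\qquad
a\,np^2\lesssim b\ell^{10}e^{-\ell_*}.
\end{equation}
The first three bounds follow from $b\lesssim t^{2/3}\ell$ and
$\ell+\ln n=O(\ln t)$. The fourth follows from $b\lesssim D(t)\ell$, because
$t\asymp pD(t)\min\{D(t),n\}\asymp np^2D(t)e^{\ell_*}$.

We next bound $\Gamma(U)$ in terms of $m_1$ and $m_2$. At most $(2m_1)^{3/2}/6$
triangles of $U$ lie inside $A$, and there are at most
$\frac12\sum_{v\notin A}d_v^2\le\xi/2$ others. Also
$\frac q2\sum_{v\notin B}d_v^2\le\xi/4$. For $v\in B$ let $d_v'$ be the number of its
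$U$-neighbours outside $A$. Then $\sum_{v\in B}d'_v=m_2$ and
$d_v^2\le(d_v')^2+2ad_v$. Altogether,
\[
\frac{(2m_1)^{3/2}}6+\frac p2\sum_{v\in B}(d_v')^2\ \ge\ s':=\frac pq\,(s-4\xi-2qaM).
\]
Here $s'\le t$, and $s'\sim s$ by~\eqref{eq:a}. Write $s'=s_2+s_3$, where $s_2$ and
$s_3$ are nonnegative and are at most the first and the second term on the left.
Then $I_2(s_2)\le m_1\ell$. By~\eqref{eq:D} we have $D(s_3)\le m_2$, and since
$s_3\le t$ this gives $I_3(s_3)\le m_2\ell_*$. Hence
$m_1\ell+m_2\ell_*\ge\Psi(s')$.

So if $\mathcal N$ fails, there are vertex sets $B\subseteq A$ with $|A|\le a$ and
$|B|\le2qa$ such that
\[
Y_{A,B}:=\ell\,e_G(A)+\ell_*\,e_G(B,A^c)\ge\Psi(s'),
\]
where $e_G$ counts the edges of $G$ inside a set or between two sets.
By~\eqref{eq:a} there are at most $(n+1)^{2a}=e^{o(b)}$ choices of $(A,B)$. For each
of them, independence and~\eqref{eq:a} give
\[
\ln\E_qe^{(1-\eta)Y_{A,B}}\le a^2qe^{(1-\eta)\ell}+2anq^2e^{(1-\eta)\ell_*}
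\lesssim b\ell^{21}e^{-\eta\ell}+b\ell^{10}e^{-\eta\ell_*}=o(b),
\]
since $\eta\ell_*\asymp\eta\ell=\sqrt\ell$. Thus $\mathcal N$ fails with probability
at most $e^{-(1-\eta)\Psi(s')+o(b)}$. As $\Psi(s')\sim\Psi(s)$, this
and~\eqref{eq:noseed} prove~\eqref{eq:W}.

\medskip\noindent
{\bf First assertion, large $t$.} Let $\theta=\min\{u/\sigma^2,\theta_{\max}\}$.
Since $W$ is increasing, \eqref{eq:sandwich} gives
\[
\Pr[(F-\mu)_+\ge u,\ W\ge s]\le e^{\psi(\theta)-\theta u}\,\nu_\theta[W\ge s]
\le e^{\psi(\theta)-\theta u}\,\Pr\nolimits_q[W\ge s].
\]
(If $u=0$ then $\theta=0$, and the first step is an equality.)
By~\eqref{eq:psi}, $\psi(\theta)-\theta u\le-(1-o(1))\theta u/2+o(1)$. Also
$\theta u/2\ge\min\{I_1(u),b\}$, because $u^2/(2\sigma^2)\ge I_1(u)$ and
$\theta_{\max}u=\alpha b\sqrt\ell$. The assertion now follows from~\eqref{eq:W},
since $u+s\le t$ implies
\[
\min\{I_1(u),b\}+\min\{\Psi(s),b\}\ge I(u+s).
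\]

\medskip\noindent
{\bf Second assertion, large $t$.} By~\eqref{eq:R} we have $b=o(t/\kappa)$. So the
hypothesis $I_1(t)=O(b)$ and~\eqref{eq:orders} force $t^2/\sigma^2=o(t/\kappa)$,
that is, $t=o(\mu)$. Hence $I_1(u)\sim u^2/(2\sigma^2)\asymp b$ and
$u/\sigma^2=o(\theta_{\max})$. Fix $0<\epsilon<1$, and for $j=0,1,2$ let
$u_j=(1+j\epsilon)u$ and $\theta_j=u_j/\sigma^2$. By Markov's inequality,
$\nu_{\theta_1}[F-\mu\le u_0]$ and $\nu_{\theta_1}[F-\mu\ge u_2]$ are at most
\[
\exp\big(\psi(\theta_j)-\psi(\theta_1)-(\theta_j-\theta_1)u_j\big)
\]
with $j=0$ and $j=2$ respectively. By~\eqref{eq:psi}, both bounds are
$\exp(-(\epsilon^2/2-o(1))u^2/\sigma^2)=o(1)$. Therefore
\[
\Pr[X\ge\mu+u]\ge\Pr[u_0\le F-\mu\le u_2]\ge\tfrac12e^{\psi(\theta_1)-\theta_1u_2}
=e^{-(1+O(\epsilon)+o(1))I_1(u)}.
\]
As $\epsilon$ is arbitrary, the assertion follows.

\medskip\noindent
{\bf First assertion, small $t$.} Let $\mathcal J$ be the family of graphs
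$J\subseteq K_n$ with at most $6\lceil s\rceil$ edges and at least $s$ triangles, in
which every component is a union of two or more triangles. For $s=0$ its only
member is the empty graph. Let $k=\lceil\mu+u\rceil$ and $j=\lceil k-\mu\rceil$ if
$u>0$, and let $k=j=0$ if $u=0$. Write $(k)_j=k(k-1)\cdots(k-j+1)$.

Suppose that $(F-\mu)_+\ge u$ and $W\ge s$. Take $\lceil s\rceil$ triangles counted
by $W$, and for each of them another triangle sharing a vertex with it. Their
union is some $J\in\mathcal J$. In addition, $G$ has at least $(k)_j$ sequences of
$j$ triangles that are vertex-disjoint from each other and from $J$. By Markov's
inequality,
\begin{equation}\label{eq:small}
\Pr[(F-\mu)_+\ge u,\ W\ge s]\le\frac{\mu^j}{(k)_j}\sum_{J\in\mathcal J}p^{|J|}.
\end{equation}
If $u>0$ then
$\sum_{i<j}\ln\frac{k-i}\mu\ge\int_\mu^k\ln\frac z\mu\,dz\ge\mu\varphi(u/\mu)$. So the
first factor in~\eqref{eq:small} is at most $e^{-\kappa I_1(u)}$. Since
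$\kappa\to1$, it suffices to show that for $s>0$ the sum is at most
$e^{-(1-o(1))I_2(s)}$.

Let $J\in\mathcal J$ have $v$ vertices and $m$ edges, and put $x=m-v$. A component
of $J$ with $v'$ vertices has $v'\ge4$. Adding its triangles in a connected order
shows that it has at least $\frac32(v'-1)\ge\frac98v'$ edges. So $m\le9x$, and in
particular $x\to\infty$ uniformly in $J$. Let $A$ be the set of vertices of degree
at least $x^{1/4}$, so that $|A|\le18x^{3/4}$. All degrees are at least $2$, so at
least $v-|A|$ edges have an end outside $A$, and $A$ spans at most $x+|A|$ edges.
At most $9x^{5/4}$ triangles have a vertex outside $A$. The Kruskal--Katona bound
now gives $s\le(1+o(1))(2x)^{3/2}/6$, that is, $x\ell\ge(1-o(1))I_2(s)$.

We have $\ln n\le(1+o(1))\ell$, $\ln v=o(\ell)$ and $v\le m\le9x$. Hence the graphs
with given $v$ and $m$ contribute at most
\[
n^vv^{2m}p^m\le e^{-(1-o(1))x\ell}\le e^{-(1-o(1))I_2(s)}
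\]
to the sum. There are only $O(t^2)=e^{o(\ell)}$ pairs $(v,m)$, and
$I_2(s)\ge\ell$, so the assertion follows.

\medskip\noindent
{\bf Second assertion, small $t$.} If $p\le n^{-2}$ then $\mu\le p$ and
$I_1(t)\gtrsim t\ell\gg b$, contrary to the hypothesis. So $\ell\le2\ln n$, and
$t$, $\mu$ and $np$ are all at most $n^{o(1)}$. Fix $0<\epsilon<1$ and let $k$ be an
integer between $\mu+u$ and $\mu+(1+\epsilon)u$. Given that $k$ specified
vertex-disjoint triangles are present, Harris's inequality shows that there is no
other triangle with probability at least
$(1-p^3)^{\binom n3}(1-p^2)^{3kn}\sim e^{-\mu}$. Using $k!\le e\sqrt k\,(k/e)^k$, we
get
\[
\Pr[X=k]\ge(1-o(1))\frac{(n)_{3k}\,p^{3k}}{6^kk!}e^{-\mu}
=(1-o(1))\frac{\mu^ke^{-\mu}}{k!}
\ge\frac{e^{-\kappa I_1((1+\epsilon)u)}}{3\sqrt{\mu+2u}}.
\]
There are at least $\epsilon u-1\gg\sqrt{\mu+2u}$ such values of $k$. Hence
$\Pr[X\ge\mu+u]\ge e^{-\kappa I_1((1+\epsilon)u)}$. Since $\kappa\to1$ and
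$\epsilon$ is arbitrary, \eqref{eq:reg} completes the proof of
Lemma~\ref{lemma}.\qed

\section{Proof of Corollary~\ref{cor}}

Put $t=\lambda\sigma$ and let $P$ be the left side of~\eqref{eq:q}. If (a) fails,
there is a sequence of triples $(n,p,\lambda)$ with $2\le\lambda=O(\lambda_*)$ and
$P=e^{-o(\lambda^2)}$. Here $\lambda\to\infty$, since $P\le1/4$ by Chebyshev's
inequality. If (b) fails, there is a sequence with $\lambda\gg\lambda_*\gtrsim1$ and
$0<P\le e^{-c\lambda^2}$. In both cases $t\le n^3$ and $\sigma\gtrsim1$, so
$n\to\infty$. We may assume that $p$ converges. We rule out both kinds of
sequence, and prove (c) on the way.

\medskip\noindent
{\bf The case $p\to0$.} Here $P>0$ implies $\mu+t\le\binom n3$, so
Theorem~\ref{thm:main} gives $-\ln P\sim I(t)\asymp\min_iI_i(t)$. Let
\[
\lambda_1=\frac\mu\sigma,\qquad\lambda_2=\sigma^{1/2}\ell^{3/4},\qquad
\lambda_3=\Big(\frac{\sigma\ell^2}p\Big)^{1/3},\qquad\lambda_4=\frac{\sigma\ell}{np}.
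\]
By the definitions and~\eqref{eq:orders},
\[
\frac{I_1(t)}{\lambda^2}=\frac{\varphi(\lambda/\lambda_1)}{(\lambda/\lambda_1)^2},\qquad
\frac{I_2(t)}{\lambda^2}\asymp\Big(\frac{\lambda_2}\lambda\Big)^{4/3},\qquad
\frac{I_3(t)}{\lambda^2}\asymp\Big(\frac{\lambda_3}\lambda\Big)^{3/2}+\frac{\lambda_4}\lambda.
\]
For $p\le n^{-1/2}$ we have $\sigma\asymp(np)^{3/2}$, $\ell\asymp\ln n$ and
$\lambda_3\gg\lambda_2$. For $p>n^{-1/2}$ we have $\sigma\asymp n^2p^{5/2}$ and
$\lambda_1\gg\lambda_2$. In both ranges
$\lambda_*\asymp\min\{\lambda_1,\lambda_2,\lambda_3+\lambda_4\}$. So
$I(t)\asymp\lambda^2$ if $\lambda=O(\lambda_*)$, and $I(t)=o(\lambda^2)$ if
$\lambda\gg\lambda_*$. This rules out both sequences.

Under the assumptions of (c) we have $t=o(\mu)$, so the theorem applies, and
$I_1(t)\sim\lambda^2/2$ while $I_2(t),I_3(t)\gg\lambda^2$. By~\eqref{eq:reg}, the
minimum defining $I(t)$ is attained with $t_2,t_3=o(t)$. So $I(t)\sim\lambda^2/2$.

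\medskip\noindent
{\bf The case $p\gtrsim1$.} Here $\sigma^2\asymp n^4(1-p)$ and
$\lambda_*\asymp\sigma/n$, so~\eqref{eq:freedman} rules out the first sequence. For
the second, $n^3\ge t\gg n^3(1-p)$ forces $p\to1$, and then $P>0$ forces $t\le\mu$.
Let $N=\binom n2$, $m=N(1-p)\gtrsim1$ and
$k=\big\lceil3\big(\binom n3-\mu+t\big)/(n-2)\big\rceil$. Then $k\le N$ and
$k\asymp t/n\gg m$. Removing any $k$ edges from $K_n$ destroys at least $k(n-2)/3$
triangles, and so leaves at most $\mu-t$. Hence
\[
P\ge\binom Nk(1-p)^kp^N\ge e^{-k\ln(k/m)-2m}=e^{-o(k^2/m)}=e^{-o(\lambda^2)},
\]
a contradiction.\qed

\section{Concluding remarks}

Theorem~\ref{thm:main} also locates the point where the Gaussian constant $1/2$ is
lost. For example, let $n^{-1}\ln n\ll p\le n^{-1/2}$, which contains the range
of~\cite{W}, and let $\lambda\asymp\lambda_*$. Then $\lambda\sigma=o(\mu)$ and
$I_3(\lambda\sigma)\gg\lambda^2$, so
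\[
I(\lambda\sigma)\sim\frac12\min_{0\le x\le1}\big\{(1-x)^2\lambda^2+(6x\lambda\sigma)^{2/3}\ell\big\}.
\]
The minimum is attained at $x=0$ exactly when
$\lambda^{4/3}x^{1/3}(2-x)\le(6\sigma)^{2/3}\ell$ for all $x\in[0,1]$, that is, when
$\lambda\le(64\sigma^2\ell^3/3)^{1/4}$. At this value the minimiser jumps from $0$
to $1/2$, which assigns half of the excess triangles to a clique.

The theorem does not cover $t=O(1+\sigma)$, nor $p$ bounded away from $0$. For
fixed $p$, moderate deviations are treated in~\cite{DE,GGS}, while for
$t\asymp n^3$ the leading constant is given by the variational problem of
Chatterjee and Varadhan~\cite{CV}.

Finally, the definition of $F$ for large $t$, the coupling~\eqref{eq:sandwich} and
the identity~\eqref{eq:T} carry over to copies of any fixed graph. The estimate
for the tail of $W$ is specific to triangles. It would be interesting to find its
analogue for larger cliques.

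\begin{thebibliography}{99}

\bibitem{AOG} J. D. Alvarado, L. G. de Oliveira and S. Griffiths, Moderate
deviations of triangle counts in sparse Erd\H{o}s--R\'enyi random graphs $G(n,m)$
and $G(n,p)$, arXiv:2305.04326.

\bibitem{CHH} S. Chakraborty, R. van der Hofstad and F. den Hollander, Sparse
random graphs with many triangles, arXiv:2112.06526.

\bibitem{C} S. Chatterjee, The missing log in large deviations for triangle
counts, \emph{Random Structures Algorithms} 40 (2012).

\bibitem{CV} S. Chatterjee and S. R. S. Varadhan, The large deviation principle
for the Erd\H{o}s--R\'enyi random graph, \emph{European J. Combin.} 32 (2011).

\bibitem{DK} B. DeMarco and J. Kahn, Upper tails for triangles, \emph{Random
Structures Algorithms} 40 (2012).

\bibitem{DE} H. D\"oring and P. Eichelsbacher, Moderate deviations in a random
graph and for the spectrum of Bernoulli random matrices, \emph{Electron. J.
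Probab.} 14 (2009).

\bibitem{F} D. A. Freedman, On tail probabilities for martingales, \emph{Ann.
Probab.} 3 (1975).

\bibitem{GHN} S. Ganguly, E. Hiesmayr and K. Nam, Upper tail behavior of the
number of triangles in random graphs with constant average degree,
arXiv:2202.06916.

\bibitem{GGS} C. Goldschmidt, S. Griffiths and A. Scott, Moderate deviations of
subgraph counts in the Erd\H{o}s--R\'enyi random graphs $G(n,m)$ and $G(n,p)$,
\emph{Trans. Amer. Math. Soc.} 373 (2020).

\bibitem{HMS} M. Harel, F. Mousset and W. Samotij, Upper tails via high moments
and entropic stability, \emph{Duke Math. J.} 171 (2022).

\bibitem{HMS2} M. Harel, F. Mousset and W. Samotij, Upper tails for arithmetic
progressions revisited, arXiv:2409.08383.

\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, \emph{Random Graphs},
Wiley, 2000.

\bibitem{JOR} S. Janson, K. Oleszkiewicz and A. Ruci\'nski, Upper tails for
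subgraph counts in random graphs, \emph{Israel J. Math.} 142 (2004).

\bibitem{JR} S. Janson and A. Ruci\'nski, The deletion method for upper tail
estimates, \emph{Combinatorica} 24 (2004).

\bibitem{K} R. Kannan, A new probability inequality using typical moments and
concentration results, \emph{Proc. 50th FOCS} (2009).

\bibitem{Vu01} V. H. Vu, A large deviation result on the number of small
subgraphs of a random graph, \emph{Combin. Probab. Comput.} 10 (2001).

\bibitem{Vu02} V. H. Vu, Concentration of non-Lipschitz functions and
applications, \emph{Random Structures Algorithms} 20 (2002).

\bibitem{Wa} L. Warnke, On the missing log in upper tail estimates, \emph{J.
Combin. Theory Ser. B} 140 (2020).

\bibitem{W} G. Wolfovitz, Sub-Gaussian tails for the number of triangles in
$G(n,p)$, \emph{Combin. Probab. Comput.} 20 (2011).

\end{thebibliography}

\end{document}
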